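\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cp}{\mathbb{C}P^2}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Donaldson hypersurfaces in caps and handle decompositions]{Donaldson hypersurfaces in symplectic caps and handle decompositions of closed symplectic $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

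\begin{abstract}
We show that every closed connected symplectic $4$-manifold with rational symplectic class has a symplectic handle decomposition with a single convex-concave $2$-handle, and that the decomposition can be chosen to extend that of any embedded Weinstein domain. Etnyre, Min, Piccirillo and Roy had constructed such decompositions for triples of rational homology balls in $\cp$. The main step holds in all dimensions: every rational symplectic cap contains a closed symplectic hypersurface whose complement is a Weinstein cobordism. This also answers two questions of Mark and Tosun about hypersurfaces in the complement of a domain.
\end{abstract}

\maketitle

\section{Introduction}

Handle decompositions are the usual language of smooth $4$-manifold topology, and one would like to use them for symplectic manifolds too. For fillings this is done with Weinstein handles \cite{Wei,CE}. These have index at most $2$ and keep the boundary convex, so they never produce a closed manifold. Gay \cite{Gay02} found a different kind of $2$-handle, now called \emph{convex-concave}, whose attachment turns a convex boundary into a concave one. If the new boundary happens to bound a Weinstein domain, the result can be closed up.

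Etnyre, Min, Piccirillo and Roy \cite{EMPR} carried out this program in $\cp$. For each Markov triple they built a symplectic handle decomposition of $\cp$ that contains the Weinstein handle decompositions of three disjoint rational homology balls $B_{p_i,q_i}$. These are the balls that appear in the work of Vianna \cite{Via} and Evans and Smith \cite{ES}. They also sketched an extension to almost toric manifolds over convex polygons. Related constructions of small manifolds are due to Chen \cite{Chen}. We prove that such decompositions exist with no restriction on the ambient manifold, the subdomain or the embedding. Call a real cohomology class \emph{rational} if it is a real multiple of an integral class.

\begin{theorem}\label{thm:main1}
Let $(X,\omega)$ be a closed connected symplectic $4$-manifold and let $W\subset X$ be a symplectically embedded Weinstein domain, possibly empty or disconnected.
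\begin{enumerate}
\item Suppose $[\omega]$ is rational. Then the Weinstein handle decomposition of $W$ is a sub-decomposition of a symplectic handle decomposition of $(X,\omega)$ with exactly one convex-concave $2$-handle. The concave handles are $3$-handles and one $4$-handle. If $H^1(W;\R)\neq0$, the Liouville form of $W$ may first have to be changed by an arbitrarily small closed form.
\item For any $\omega$, the same holds for a symplectic form that is arbitrarily $C^\infty$-close to $\omega$ and equal to $\omega$ near $W$.
\item If $[\omega]$ is not rational, then $(X,\omega)$ itself has no symplectic handle decomposition in the sense of Definition~\ref{def:decomp}.
\end{enumerate}
\end{theorem}

The handles are described in Section~\ref{sub:handles}. In (1) the symplectic form is not deformed and $W$ is not shrunk. In particular, (1) applies to every disjoint symplectic embedding of balls $B_{p,q}$ in $\cp$, or in any other $X$ with rational class. Unlike the decompositions of \cite{EMPR}, ours are not explicit, and we do not bound the number of the remaining handles.

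When $W$ is empty, earlier work already points toward a weaker statement. Donaldson \cite{Don} produces a symplectic surface $\Sigma\subset X$, Giroux \cite{Gir} shows that its complement can be taken to be Weinstein, and Gay \cite{Gay03} builds a neighborhood of $\Sigma$ with $\Sigma\cdot\Sigma$ convex-concave handles. To prove Theorem~\ref{thm:main1} we show that one handle is enough for this neighborhood, and we prove the theorems of Donaldson and Giroux for the cap $X\setminus\Int W$. The second step is the main one, and it works for all caps in all dimensions.

\begin{theorem}\label{thm:main2}
Let $(P,\omega)$ be a compact symplectic manifold with concave boundary, and let $\lambda$ be a Liouville form near $\bd P$ whose Liouville field points inward. Suppose the relative class $[\omega,\lambda]\in H^2(P,\bd P;\R)$ is rational. Then there is a closed symplectic submanifold $\Sigma\subset\Int P$ of codimension two, Lefschetz dual to a positive multiple of $[\omega,\lambda]$, such that the complement of a tubular neighborhood of $\Sigma$ is a Weinstein cobordism with negative end $(\bd P,\lambda)$.
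\end{theorem}

Li and Mak \cite{LM} call a cap containing a symplectic hypersurface in such a class a \emph{Donaldson cap}, and they prove that every contact $3$-manifold has one. By Theorem~\ref{thm:main2}, every cap with rational periods is a Donaldson cap. The closest earlier result is due to Mark and Tosun \cite[Theorem~1.12]{MT}. Adapting an argument of Auroux, Gayet and Mohsen \cite{AGM} for isotropic submanifolds, they find a symplectic hypersurface through a given point that misses a Weinstein domain, after the domain has been contracted by its Liouville flow. They leave open whether the contraction is needed and whether Liouville domains can be allowed. Part (1) below settles both points. Part (2) removes the Weinstein hypothesis from their obstruction in $\cp$, and weakens it in general.

\begin{corollary}\label{cor:main}
Let $(X,\omega)$ be a closed connected symplectic manifold.
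\begin{enumerate}
\item Suppose $[\omega]$ is rational, $W\subset X$ is a Liouville domain, and $p\notin W$. Then there is a symplectic hypersurface through $p$ that is disjoint from $W$ and Poincar\'e dual to a positive multiple of $[\omega]$.
\item Suppose $\dim X=4$ and $(Y,\xi)\subset X$ is a connected separating hypersurface of contact type. Assume either that $c_1(X)$ is a positive multiple of $[\omega]$, as for $\cp$, or that $c_1(X)\cdot[\omega]>0$ and the convex side of $Y$ is a Liouville domain. Then the image $c_{red}(\xi)$ of the Heegaard Floer contact invariant in $HF_{red}(-Y)$ vanishes.
\end{enumerate}
\end{corollary}

Here is the idea behind Theorem~\ref{thm:main2}. As in \cite{AGM}, we add to a Donaldson section $\sigma$ a second section that dominates it on the set to be avoided. Ours is an exactly holomorphic section $u$ on a collar of $\bd P$ that grows exponentially toward the boundary. The sum violates Donaldson's uniform bounds, so the usual perturbation arguments do not apply to it. However, the transition from $u$ to $\sigma$ takes place in a very thin layer around one contact hypersurface, and $\nabla u$ vanishes on the contact planes. It is therefore enough that $\sigma$ be transverse to zero along those planes, and a theorem of Mohsen \cite{Moh} provides this. The Weinstein structure then comes from Moser's argument and a logarithmic cutoff.

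\medskip\noindent
{\bf Organization.} Section~\ref{sec:prelim} contains the definitions and the transversality theorem we use. Theorem~\ref{thm:main2} is proved in Section~\ref{sec:caps}. In Section~\ref{sec:handles} we cut a neighborhood of a symplectic surface into handles and prove Theorem~\ref{thm:main1}. Corollary~\ref{cor:main} is proved in Section~\ref{sec:app}.

\medskip\noindent
{\bf Conventions.} The Liouville field $Z$ of a primitive $\lambda$ of $\omega$ is defined by $\iota_Z\omega=\lambda$. We write $d^c\phi=d\phi\circ J$, and $\nabla'$, $\nabla''$ for the complex linear and antilinear parts of a covariant derivative. Norms of tensors are operator norms.

\section{Preliminaries}\label{sec:prelim}

Weinstein cobordisms and caps are reviewed in Section~\ref{sub:caps}, symplectic handles in Section~\ref{sub:handles}, and approximately holomorphic sections in Section~\ref{sub:ah}.

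\subsection{Weinstein cobordisms and caps}\label{sub:caps}
A \emph{Liouville cobordism} is a compact symplectic manifold $V^{2n}$ with a primitive whose Liouville field $Z$ points inward along $\bd_-V$ and outward along $\bd_+V$. It is a \emph{domain} if $\bd_-V=\emptyset$. It is \emph{Weinstein} if there is a Morse function $\phi$, with $\bd_\pm V$ as regular maximal and minimal level sets, such that
\begin{equation}\label{eq:grad}
d\phi(Z)\ge b\,(|Z|^2+|d\phi|^2)\qquad\text{for some }b>0 .
\end{equation}
The critical points of $\phi$ have index at most $n$ and give the Weinstein handle decomposition of $V$; see \cite[Chapters~11 and~12]{CE}.

A Liouville cobordism is a \emph{collar} if every trajectory of $Z$ runs from $\bd_-V$ to $\bd_+V$. By compactness, this holds as soon as some function has everywhere positive derivative along $Z$. A collar is a piece of a symplectization and contributes no handles. Stacking Weinstein cobordisms and collars whose primitives match gives a Weinstein cobordism with the same critical points.

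A \emph{cap} $(P,\omega,\lambda)$ is a compact symplectic manifold together with a primitive $\lambda$ near $\bd P$ whose Liouville field points inward. We allow $\bd P=\emptyset$. More generally, let $A$ be the boundary or a compact codimension zero submanifold of a compact symplectic manifold $X$, and let $\lambda$ be a primitive of $\omega$ near $A$. We write $[\omega,\lambda]\in H^2(X,A;\R)$ for the class of $\omega-d(\chi\lambda)$, where $\chi$ is a cutoff function equal to $1$ near $A$. A cap is \emph{rational} if $[\omega,\lambda]$ is rational, and \emph{integral} if $\frac1{2\pi}[\omega,\lambda]$ is integral.

\begin{lemma}\label{lem:rational}
Let $X$, $A$, $\omega$, $\lambda$ be as above.
\begin{enumerate}
\item If $[\omega]$ is rational, there are arbitrarily $C^\infty$-small closed $1$-forms $\vartheta$ near $A$ such that $[\omega,\lambda+\vartheta]$ is rational. One can take $\vartheta$ to vanish near a given finite set, and $\vartheta=0$ if $H^1(A;\R)=0$.
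\item There are arbitrarily $C^\infty$-small closed $2$-forms $\zeta$ vanishing near $A$ such that $[\omega+\zeta,\lambda]$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), scale so that $[\omega]\in H^2(X;\Q)$. The exact sequence $H^1(A)\to H^2(X,A)\to H^2(X)$ is defined over $\Q$. Hence points with rational coordinates are dense in the affine space of real lifts of $[\omega]$. Every lift is $[\omega,\lambda+\vartheta]$ for some $\vartheta$ in a fixed finite-dimensional space of closed forms representing $H^1(A;\R)$. These representatives can be chosen to vanish near the finite set. For (2), use a finite-dimensional space of closed forms that vanish near $A$ and represent $H^2(X,A;\R)$.
\end{proof}

\subsection{Symplectic handle decompositions}\label{sub:handles}
Following \cite{EMPR}, Weinstein handles are called \emph{convex}, and a Weinstein $j$-handle turned upside down is a \emph{concave} $(4-j)$-handle.

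To describe Gay's handle \cite{Gay02}, take polar coordinates on $\R^4$ and put $x=r_1^2/2$ and $y=r_2^2/2$. The standard form is $dx\wedge d\theta_1+dy\wedge d\theta_2$. For $C,D>0$ it has the primitives
\begin{equation}\label{eq:model}
\lambda_1=(x-C)\,d\theta_1+y\,d\theta_2\quad(x>0),\qquad
\lambda_2=x\,d\theta_1+(y-D)\,d\theta_2\quad(y>0).
\end{equation}
Their Liouville fields are $Z_1=(x-C)\bd_x+y\bd_y$ and $Z_2=x\bd_x+(y-D)\bd_y$. In the notation of \cite{EMPR}, these are $X_-$ and $-X_+$.

Choose $0<c<C$ and $0<c'<D$. Let $\gamma$ be a smooth function that equals $x+c'$ near $x=0$, exceeds $\max(0,x-c)$ for $0\le x<x_*$, and equals $x-c$ for $x\ge x_*$. Set
\[
H=\{0\le x\le x_*,\ \max(0,x-c)\le y\le\gamma(x)\},
\]
with $\bd_-H=H\cap\{y=x-c\}$ and $\bd_+H=H\cap\{y=\gamma(x)\}$. The field $Z_1$ points into $H$ along $\bd_-H$. We call $H$ a \emph{convex-concave $2$-handle} if $Z_2$ points transversely into $H$ along $\bd_+H$. Its attaching circle is $\{x=c,\ y=0\}$.

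These handles are attached along bindings of rational open books. Recall from \cite{BEV} that a \emph{rational open book} on $M^3$ is an oriented link $B$ with a fibration $\varpi\colon M\setminus B\to\R/2\pi\Z$ whose fibers close up to surfaces with boundary positively covering $B$. It \emph{supports} $\ker\alpha$ if $\alpha$ is positive on $B$ and $d\alpha$ is positive on the fibers.

\begin{definition}\label{def:decomp}
A \emph{symplectic handle decomposition} of a $4$-dimensional cap $(P,\omega,\lambda)$ is a decomposition $P=V_1\cup H_1\cup\dots\cup H_l\cup V_2$ into pieces with disjoint interiors, as follows.
\begin{enumerate}
\item $(V_1,\lambda_1)$ is a Weinstein cobordism from $\bd P$ to a $3$-manifold $M$, with $\lambda_1=\lambda$ near $\bd P$, and $(V_2,\lambda_2)$ is a Weinstein domain.
\item The $H_i$ are disjoint convex-concave $2$-handles with $H_i\cap V_1=\bd_-H_i$ and $H_i\cap V_2=\bd_+H_i$. Near these two sets $\lambda_1$ and $\lambda_2$, respectively, are given by \eqref{eq:model}. The intersection $V_1\cap V_2$ is the closure of $M\setminus\bigcup\bd_-H_i$.
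\item The attaching circles form the binding of a rational open book $(B,\varpi)$ supporting $\ker\lambda_1|_M$, and $\lambda_1-\lambda_2$ restricts to a constant multiple of $d\varpi$ on $M\setminus B$. Here $\lambda_2$ is extended over $\bd_-H_i\setminus B$ by \eqref{eq:model}.
\end{enumerate}
The handles of $V_1$ are the convex handles. Those of $V_2$, read upside down, are the concave handles.
\end{definition}

Condition (3) records the way the handles are attached in \cite{Gay02,EMPR}, using a fibration of the link complement. It is an extra conclusion in parts (1) and (2) of Theorem~\ref{thm:main1} and a hypothesis in part (3). The definition is unaffected by scaling $\omega$.

\subsection{Approximately holomorphic sections}\label{sub:ah}
Let $(X,\omega)$ be a symplectic manifold, not necessarily compact, with a compatible almost complex structure $J$ and metric $g=\omega(\cdot,J\cdot)$. Let $L\to X$ be a Hermitian line bundle with a unitary connection of curvature $-i\omega$. When working with $L^k$, we measure all lengths and norms in the metric $kg$, and we put
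\[
\eps=k^{-1/2}.
\]
A section $\sigma$ of $L^k$ is \emph{$K$-bounded} if
\[
|\sigma|,\ |\nabla\sigma|,\ |\nabla^2\sigma|\le K\qquad\text{and}\qquad|\nabla''\sigma|,\ |\nabla\nabla''\sigma|\le K\eps .
\]
The following theorem extends results of Donaldson \cite{Don}, Auroux \cite{Aur}, and Ibort, Mart\'inez-Torres and Presas \cite{IMP}.

\begin{theorem}[Mohsen {\cite[\S1 and \S2.2]{Moh}}]\label{thm:mohsen}
Let $S\subset X$ be a compact submanifold without boundary. Let $F=TS$, or let $F=TS\cap JTS$ if $S$ is a real hypersurface. Given $K,K'>0$, there is $\eta>0$ with the following property. For all large $k$ and every $K$-bounded section $\sigma$ of $L^k$, there is a $K'$-bounded section $\tau$ such that
\[
\max\big(|\sigma+\tau|,\ |\nabla(\sigma+\tau)|_F|\big)\ge\eta\quad\text{at every point of }S.
\]
\end{theorem}

Mohsen's statement is stronger, with the surjectivity modulus of $\nabla(\sigma+\tau)|_F$ in place of its norm.

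\section{Donaldson hypersurfaces in symplectic caps}\label{sec:caps}

In this section $(P,\omega,\lambda)$ is an integral cap of dimension $2n$. We construct the hypersurface in Section~\ref{sub:section}, put a Weinstein structure on its complement in Section~\ref{sub:weinstein}, and normalize this structure near the hypersurface in Section~\ref{sub:nbhd}. The integer $k$ is always large, and constants implicit in $O(\cdot)$ do not depend on it.

\subsection{A section that grows toward the boundary}\label{sub:section}
Use the Liouville flow to identify a neighborhood of $\bd P$ with $[-3\delta,3\delta]\times Y$, so that $\bd P=\{t=-3\delta\}$ and $\lambda=e^t\alpha$. Here $\alpha$ is a contact form on $Y$ with kernel $\xi$, and $\delta$ is so small that $\frac12\le e^{t/2}\le2$. Put $P_+=P\setminus\{t<0\}$.

By integrality, and after decreasing $\delta$, there is a Hermitian line bundle $L\to P$ of curvature $-i\omega$ that is trivialized over this neighborhood, with $\nabla=d-i\lambda$ there. Its relative Chern class is $\frac1{2\pi}[\omega,\lambda]$. Choose a compatible $J$ that, on the neighborhood, is independent of $t$, preserves $\xi$, and sends $\bd_t$ to the Reeb field of $\alpha$.

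Consider the section $u=\exp(k-ke^t)$ of $L^k$ over the neighborhood. We have $\nabla u=-ke^t(dt+i\alpha)\,u$. The form $dt+i\alpha$ is complex linear and has norm $(ke^t)^{-1/2}$. Hence
\begin{equation}\label{eq:u}
\nabla''u=0,\qquad\nabla u|_\xi=0,\qquad\frac{|\nabla u|}{|u|}=\big|d\log|u|\big|=\frac{e^{t/2}}{\eps}.
\end{equation}
Also $|u|>1$ for $t<0$ and $|u|\le e^{-kt}$ for $t\ge0$.

Multiply $u$ by a fixed cutoff function of $t$ that equals $1$ for $t\le\delta$ and $0$ for $t\ge2\delta$, and extend by zero. Call the result $v$. The tensors $\nabla''v$ and $\nabla\nabla''v$ are $O(e^{-k\delta})$. For each fixed $r>0$ we have
\begin{equation}\label{eq:decay}
|v|+|\nabla v|=O(\eps^{-1}e^{-r/\eps})\quad\text{on }P\setminus\{t<r\eps\}.
\end{equation}
If $\bd P=\emptyset$, then $v=0$, $P_+=P$, and all conditions involving $t$ are vacuous.

\begin{lemma}\label{lem:sigma}
There are $K,\eta,r>0$ such that, for all large $k$, the bundle $L^k$ has a $K$-bounded section $\sigma$ that vanishes for $t\le-2\delta$ and has the following properties at each point of $P_+$ where $|\sigma|\le\eta$:
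\begin{enumerate}
\item $|\nabla\sigma|\ge\eta$;
\item $|\nabla\sigma|_\xi|\ge\eta$ if $0\le t\le r\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P_+$ has boundary, we apply Theorem~\ref{thm:mohsen} to a double. Choose a function $f$ on $P$ that equals $1$ near $P_+$, is negative near $\bd P$, and has $0$ as a regular value. Then
\[
S=\{(p,w)\in\Int P\times\R: w^2=f(p)\}
\]
is a closed submanifold of $\Int P\times\C$. Give this product the product almost K\"ahler structure and line bundle, using the standard ones on $\C$. Apply Theorem~\ref{thm:mohsen} to $S$ and the zero section, with $K'=1$, and restrict the result to the totally geodesic complex submanifold $\Int P\times\{1\}$. This gives a $1$-bounded section $\sigma_1$ with $\max(|\sigma_1|,|\nabla\sigma_1|)\ge\eta_1$ on $P_+$, where $\eta_1>0$ does not depend on $k$.

Now apply the theorem to $\sigma_1$ and the hypersurface $\{t=0\}$, with $K'=\eta_1/2$. The complex tangencies of this hypersurface are $\xi$. We obtain $\sigma_2$ such that
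\[
\max(|\sigma_2|,|\nabla\sigma_2|)\ge\eta_1/2\ \text{ on }P_+,\qquad
\max(|\sigma_2|,|\nabla\sigma_2|_\xi|)\ge\eta_2\ \text{ on }\{t=0\}.
\]
The last function is Lipschitz along the $t$-lines, uniformly in $k$. Indeed, $\nabla\sigma_2$ and $\nabla^2\sigma_2$ are bounded, and the orthogonal projection onto $\xi$ has derivative $O(\eps)$. A $t$-line has length at most $2r$ between $t=0$ and $t=r\eps$. So for a small fixed $r$, the function is at least $\eta_2/2$ when $0\le t\le r\eps$. Take $\eta<\frac12\min(\eta_1,\eta_2)$.

Finally, multiply $\sigma_2$ by a fixed cutoff function that vanishes for $t\le-2\delta$ and equals $1$ near $P_+$. Its first two derivatives are $O(\eps)$, so the product $\sigma$ is $K$-bounded for some $K$ independent of $k$.
\end{proof}

Define
\[
s=v+\sigma,\qquad\Sigma=s^{-1}(0),\qquad Q=\{|v|\le\eps^{3/4}\}\cap\{|s|\ge\eta/2\}.
\]
The section $s$ is not uniformly bounded, but for large $k$ it satisfies
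\begin{equation}\label{eq:dbar}
|\nabla''s|,\ |\nabla\nabla''s|\le2K\eps .
\end{equation}

\begin{lemma}\label{lem:key}
For large $k$ we have $|\nabla s|\ge\eta/2$ on $P\setminus Q$.
\end{lemma}

\begin{proof}
Suppose first that $|v|>\eps^{3/4}$. Then $t<\delta$, so $v=u$, and \eqref{eq:u} gives $|\nabla s|\ge\frac12\eps^{-1/4}-K$.

Otherwise $|v|\le\eps^{3/4}$ and $|s|<\eta/2$. The point then lies in $P_+$, and $|\sigma|\le\eta$ there. If $0\le t\le r\eps$, then \eqref{eq:u} and Lemma~\ref{lem:sigma}(2) give
\[
|\nabla s|\ge|\nabla s|_\xi|=|\nabla\sigma|_\xi|\ge\eta.
\]
If not, \eqref{eq:decay} and Lemma~\ref{lem:sigma}(1) give $|\nabla s|\ge\eta-|\nabla v|\ge\eta/2$.
\end{proof}

\begin{corollary}\label{cor:sigma}
For large $k$, the set $\Sigma$ is a closed symplectic submanifold of $\Int P$, Lefschetz dual to $\frac{k}{2\pi}[\omega,\lambda]$. The map $\nabla s$ is an orientation-preserving isomorphism from its symplectic normal bundle to $L^k|_\Sigma$.
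\end{corollary}

\begin{proof}
Near $\bd P$ we have $s=u>0$. So $\Sigma$ lies in the interior and, once it is known to be cut out transversely, is dual to the relative Chern class of $L^k$. By Lemma~\ref{lem:key} and \eqref{eq:dbar}, $|\nabla''s|<|\nabla's|$ along $\Sigma$. As in \cite{Don}, the wedge product of $\omega^{n-1}$ with the pullback by $\nabla s$ of the area form of $L^k$ is a positive multiple of $(|\nabla's|^2-|\nabla''s|^2)\,\omega^n$. This gives transversality and the remaining claims.
\end{proof}

\subsection{A Weinstein structure on the complement}\label{sub:weinstein}
On $P\setminus\Sigma$, define a function $\phi_0$ and a real $1$-form $\mu$ by
\[
\phi_0=-\log|s|,\qquad\nabla s/s=-d\phi_0-i\mu .
\]
Then $d\mu=k\omega$. Near $\bd P$ we have $\mu=k\lambda$ and $\phi_0=k(e^t-1)$.

If $s$ were holomorphic, $\phi_0$ would be a Lyapunov function for $\mu$. In the closed case, Giroux \cite{Gir} achieves this by improving the section. We keep the section and correct the form instead.

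\begin{proposition}\label{prop:weinstein}
For large $k$ there are a primitive $\lambda'$ of $k\omega$ and a Morse function $\phi$ on $P\setminus\Sigma$ that satisfy \eqref{eq:grad} and agree with $\mu$ and $\phi_0$ near $\bd P\cup\Sigma$. The function $\phi$ has no critical points near $\bd P\cup\Sigma$. If $\bd P\ne\emptyset$, it attains its minimum exactly on $\bd P$.
\end{proposition}

\begin{proof}
From $\nabla''s(V)=\frac12(\nabla s(V)+i\nabla s(JV))$ we get
\[
E:=\mu+d^c\phi_0=-2\operatorname{Im}(\nabla''s/s).
\]

\emph{Step 1: outside $Q$ the error is relatively small.} On $P\setminus(Q\cup\Sigma)$, Lemma~\ref{lem:key} and \eqref{eq:dbar} give
\[
|E|\le\frac{4K\eps}{|s|}\le\frac{8K\eps}{\eta}\,\frac{|\nabla s|}{|s|}\le\frac{8K\eps}{\eta}\,\big(2|d\phi_0|+|E|\big).
\]
Since $\nabla s\neq0$ there, for large $k$ we obtain
\begin{equation}\label{eq:outside}
d\phi_0\ne0\quad\text{and}\quad|E|\le\tfrac1{10}|d\phi_0|\qquad\text{on }P\setminus(Q\cup\Sigma).
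\end{equation}

\emph{Step 2: near $Q$ the error can be cut off.} Fix smooth functions $f_1,f_2$ with values in $[0,1]$. Require that $f_1=0$ on $[0,\eta/4]$ and $f_1=1$ on $[\eta/3,\infty)$, and that $f_2=1$ on $[-\infty,-2/3]$ and $f_2=0$ on $[-1/2,\infty)$. Set
\[
\chi=f_1(|s|)\,f_2\!\left(\frac{\log|v|}{|\log\eps|}\right).
\]
This function is smooth and has compact support in $\Int P\setminus\Sigma$. It equals $1$ on the open neighborhood $U=\{|s|>\eta/3,\ |v|<\eps^{2/3}\}$ of $Q$.

On the support of $\chi$ we have $|s|\ge\eta/4$ and $|v|\le\eps^{1/2}$. So $|\nabla s|=O(\eps^{-1/2})$ there, by \eqref{eq:u} and \eqref{eq:decay}. With \eqref{eq:dbar}, this gives
\[
|E|=O(\eps),\qquad
|dE|=O\!\left(\frac{|\nabla\nabla''s|}{|s|}+\frac{|\nabla''s|\,|\nabla s|}{|s|^2}\right)=O(\eps^{1/2}).
\]
Where the second factor of $\chi$ is not locally constant, $|v|\ge\eps^{2/3}$ and hence $v=u$. Thus \eqref{eq:u} gives
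\[
|d\chi|=O\big(\eps^{-1/2}+\eps^{-1}|\log\eps|^{-1}\big).
\]
Altogether $|d(\chi E)|=O(|\log\eps|^{-1})$. Fix $k$ so large that $|d(\chi E)|\le\frac14$.

\emph{Step 3: the corrected pair is Weinstein.} By \eqref{eq:outside}, the critical points of $\phi_0$ lie in the compact set $Q\subset U$. So there is a $C^\infty$-small function $w$, compactly supported in $U$, such that $\phi_1=\phi_0+w$ is Morse and $|dd^cw|\le\frac14$. Define
\[
\mu_1=\mu-\chi E-d^cw=-d^c\phi_1+E_1,\qquad\text{where }E_1=(1-\chi)E .
\]
On $U$ we have $E_1=0$, and off $U$ we have $d\phi_1=d\phi_0$. Hence $|E_1|\le\frac1{10}|d\phi_1|$ everywhere.

The form $\omega_1=d\mu_1$ satisfies $|\omega_1-k\omega|\le\frac12$. So $\omega_1(V,JV)\ge\frac12|V|^2$ for all $V$, and $\omega_1$ is symplectic. Let $Z$ be the Liouville field of $\mu_1$. Then
\[
\tfrac9{10}|d\phi_1|\le|\mu_1|\le\tfrac32|Z|,\qquad\text{so}\qquad|d\phi_1|\le\tfrac53|Z| .
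\]
Evaluating $\mu_1$ on $JZ$ gives $\omega_1(Z,JZ)=d\phi_1(Z)+E_1(JZ)$. Therefore
\[
d\phi_1(Z)\ge\tfrac12|Z|^2-\tfrac16|Z|^2=\tfrac13|Z|^2 .
\]
These two inequalities imply \eqref{eq:grad}.

\emph{Step 4: return to the original form.} The segment from $k\omega$ to $\omega_1$ consists of symplectic forms, and $\mu_1-\mu$ has compact support in $\Int P\setminus\Sigma$. Moser's argument gives a diffeomorphism $\Phi$, compactly supported in that set, with $\Phi^*\omega_1=k\omega$. Put $\lambda'=\Phi^*\mu_1$ and $\phi=\phi_1\circ\Phi$.

It remains to locate the minimum. For $t\le-2\delta$, the function $|s|=|u|$ is strictly decreasing in $t$. Elsewhere $|s|\le\exp(k-ke^{-2\delta})+K$, and for large $k$ this is smaller than the boundary value $\exp(k-ke^{-3\delta})$. Since $w$ is small, $\phi$ is minimal exactly on $\bd P$.
\end{proof}

\subsection{The Liouville form near the hypersurface}\label{sub:nbhd}
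Fix a large $k$ and replace $(\omega,\lambda)$ by $(k\omega,k\lambda)$. Write $\omega_\Sigma=\omega|_\Sigma$, and let $\pi\colon N\to\Sigma$ be the bundle $L^k|_\Sigma$. On $N$, let $x=|z|^2/2$, let $\bd_\theta$ generate the circle action, and let $\Theta$ be the connection form. Thus $\Theta(\bd_\theta)=1$ and $d\Theta=-\pi^*\omega_\Sigma$.

By Corollary~\ref{cor:sigma} and the symplectic neighborhood theorem, a neighborhood of $\Sigma$ in $P$ is identified with $\{x<x_1\}\subset N$, for some $0<x_1<1$, in such a way that
\begin{equation}\label{eq:bundle}
\omega=d\big((x-1)\Theta\big)=dx\wedge\Theta+(1-x)\,\pi^*\omega_\Sigma .
\end{equation}
This is the disk bundle model used by Biran \cite{Bir}. For any primitive $\lambda_1$ of \eqref{eq:bundle}, the Liouville field satisfies
\begin{equation}\label{eq:Zx}
Z_1(x)=\omega(Z_1,\bd_\theta)=\lambda_1(\bd_\theta).
\end{equation}

\begin{proposition}\label{prop:nbhd}
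There are a number $x_0>0$, a closed $1$-form $\nu$ on $\Sigma$, and a primitive $\lambda_1$ of $\omega$ on $P\setminus\Sigma$ such that:
\begin{enumerate}
\item $\lambda_1=\lambda$ near $\bd P$, and $\lambda_1=(x-1)\Theta+\pi^*\nu$ on $\{0<x\le x_0\}$;
\item $(P\setminus\{x<x_0\},\lambda_1)$ is a Weinstein cobordism with negative end $\bd P$.
\end{enumerate}
One can arrange that $\nu$ vanishes on any given embedded closed ball in $\Sigma$.
\end{proposition}

\begin{proof}
Take $\lambda'$ and $\phi$ from Proposition~\ref{prop:weinstein}, and shrink $x_1$ so that $\lambda'=\mu$ on $\{0<x<x_1\}$. In a local unitary trivialization of $L^k$, the form $\mu$ is $-d\arg s$ plus a form that is smooth across $\Sigma$. On the fiber of $N$ over $q\in\Sigma$ we have $s=\ell_q(z)+O(|z|^2)$, where $\ell_q$ is real linear with $\det\ell_q>0$. Therefore, as $z\to0$,
\[
\lambda'(\bd_\theta)=-\det(\ell_q)\,\frac{|z|^2}{|\ell_q(z)|^2}+O(|z|).
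\]
After shrinking $x_1$ again, $\lambda'(\bd_\theta)<0$ on $\{0<x<x_1\}$.

The integrals of $\lambda'$ and of $(x-1)\Theta$ over a fiber circle both tend to $-2\pi$ as the circle shrinks. So the closed form $\lambda'-(x-1)\Theta$ has period zero on these circles. By the Gysin sequence, it equals $\pi^*\nu+dG$ for a closed form $\nu$ on $\Sigma$ and a function $G$. We are free to change $\nu$ within its class, so we can make it vanish on the given ball.

Choose $a$ larger than all critical and boundary values of $\phi$, with $\{\phi\ge a\}\subset\{x<x_1\}$. Then choose $x_0$ with $\{0<x\le2x_0\}\subset\{\phi>a\}$. Let $f(x)\in[0,1]$ equal $1$ for $x\le x_0$ and $0$ for $x\ge2x_0$, and put $\lambda_1=\lambda'-d(fG)$. Then (1) holds. On $\{0<x<x_1\}$, equation \eqref{eq:Zx} gives
\[
Z_1(x)=(1-f)\,\lambda'(\bd_\theta)+f\cdot(x-1)<0 .
\]
Hence $\{\phi\ge a,\ x\ge x_0\}$ is a collar. The region $\{\phi\le a\}$ is a Weinstein cobordism on which $\lambda_1=\lambda'$. Stacking the two proves (2).
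\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Scale $\omega$ and $\lambda$ so that the cap is integral, apply Corollary~\ref{cor:sigma} and Proposition~\ref{prop:nbhd}, and scale back.
\end{proof}

\begin{remark}\label{rem:connected}
A Weinstein function has no interior local maximum, so $\Sigma$ meets every component of $P$. Moreover, $P$ is obtained from a tubular neighborhood of $\Sigma$ by attaching handles of index at least $n$. So if $P$ is connected and $n\ge2$, then $\Sigma$ is connected.
\end{remark}

\section{From disk bundles to handle decompositions}\label{sec:handles}

Now let $P$ be connected and $4$-dimensional, and keep the notation of Section~\ref{sub:nbhd}. Then $\Sigma$ is a connected surface of some genus $g$ and area $2\pi m$, where $m=\Sigma\cdot\Sigma$ is a positive integer. We will see that a neighborhood of one fiber of $N$ is a convex-concave $2$-handle, and that the rest of the disk bundle is a Weinstein $1$-handlebody. The second Liouville form is constructed in Section~\ref{sub:second} and the handle in Section~\ref{sub:one}. Theorem~\ref{thm:main1} follows in Section~\ref{sub:closed}.

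\subsection{A second Liouville form}\label{sub:second}

\begin{lemma}\label{lem:surface}
There are a point $p\in\Sigma$, a disk $\Delta=\{\rho\le\rho_0\}$ centered at $p$ on which $\omega_\Sigma=d\rho\wedge d\theta_2$, and a primitive $\lambda_\Sigma$ of $\omega_\Sigma$ and a Morse function $\phi_\Sigma\ge0$ on $\Sigma\setminus p$, such that:
\begin{enumerate}
\item $\lambda_\Sigma=(\rho-m)\,d\theta_2$ and $\phi_\Sigma>1$ on $\Delta\setminus p$;
\item the pair satisfies \eqref{eq:grad}, and $\phi_\Sigma$ has one minimum, $2g$ saddles and no other critical points, with all critical values less than $1$.
\end{enumerate}
Given a closed $1$-form $\nu'$ on $\Sigma$ that vanishes on $\Delta$, there is another such pair, with the same $\Delta$, whose primitive is $\lambda_\Sigma+\nu'$ plus an exact form.
\end{lemma}

\begin{proof}
Take a Weinstein surface of genus $g$ with connected boundary, one $0$-handle and $2g$ $1$-handles. Scale its Liouville form so that the area is $2\pi m$. Normalize its Morse function to take values in $[0,2]$, to equal $2$ on the boundary, and to have critical values below $1$. The Liouville flow gives coordinates near the boundary $\{\rho=0\}$ in which the form is $(\rho-m)\,d\theta_2$. Collapse the boundary to a point $p$, with $(\sqrt{2\rho},\theta_2)$ as polar coordinates. By Moser's theorem, the resulting closed surface is symplectomorphic to $\Sigma$. Choose $\rho_0$ small.

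For the last claim, let $\Psi_\tau$ be the flow of the vector field $V$ with $\iota_V\omega_\Sigma=\nu'$. It preserves $\omega_\Sigma$ and $\nu'$, and it is the identity on $\Delta$. By Cartan's formula, $\Psi_1^*\lambda_\Sigma-\lambda_\Sigma-\nu'$ is exact. So we can pull the pair back by $\Psi_1$.
\end{proof}

Apply Proposition~\ref{prop:nbhd} with $\nu=0$ on $\Delta$. On the part of $\{x\le x_0\}$ lying over $\Sigma\setminus p$, define
\[
\lambda_2=x\,\Theta+\pi^*\lambda_\Sigma .
\]
This form is smooth across the zero section, and it is a primitive of \eqref{eq:bundle}. Its Liouville field is
\begin{equation}\label{eq:Z2}
Z_2=x\,\bd_x+(1-x)^{-1}\widetilde Z_\Sigma ,
\end{equation}
where $\widetilde Z_\Sigma$ is the horizontal lift of the Liouville field $Z_\Sigma$ of $\lambda_\Sigma$.

Off the zero section, the difference
\[
\beta=\lambda_2-\lambda_1=\Theta+\pi^*(\lambda_\Sigma-\nu)
\]
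is closed and has period $2\pi$ on the fiber circles. The first homology of the circle bundle over $\Sigma\setminus p$ is generated by a fiber and by lifts of $2g$ loops that form a basis of $H_1(\Sigma)$. By the last part of Lemma~\ref{lem:surface}, we may therefore assume that all periods of $\beta$ lie in $2\pi\Z$.

Over $\Delta$, choose a trivialization of $N$ in which $\Theta=d\theta_1-\rho\,d\theta_2$, and put
\[
y=(1-x)\rho .
\]
Coordinates of this kind were used by Opshtein \cite{Ops} to find ellipsoids in disk bundles. The functions $\sqrt{2x}\,e^{i\theta_1}$ and $\sqrt{2y}\,e^{i\theta_2}$ are smooth coordinates on the disk bundle over $\Delta$, and
\begin{equation}\label{eq:coords}
\lambda_1=(x-1)\,d\theta_1+y\,d\theta_2,\qquad\lambda_2=x\,d\theta_1+(y-m)\,d\theta_2 .
\end{equation}
This is exactly the model \eqref{eq:model} with $C=1$ and $D=m$.

\subsection{A single convex-concave handle}\label{sub:one}

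\begin{theorem}\label{thm:cap}
Every connected rational $4$-dimensional cap has a symplectic handle decomposition with exactly one convex-concave $2$-handle, in which the concave handles are $3$-handles and one $4$-handle.
\end{theorem}

\begin{proof}
After scaling, we are in the situation above. Choose $c>0$ with $5c<\min(x_0,\rho_0,1)$. Let $h\colon\Sigma\to[c,5c]$ be a smooth function that equals $(c+\rho)/(1+\rho)$ on $\{\rho\le3c\}$, is a nondecreasing function of $\rho$ on $\Delta$, and is constant outside $\{\rho\le4c\}$. Regard $h$ also as a function on $N$, and set
\[
M=\{x=h\},\qquad V_1=P\setminus\{x<h\},\qquad B=M\cap\pi^{-1}(p).
\]
Over $\{\rho\le3c\}$, the inequality $x\le h$ is equivalent to $y\ge x-c$. In particular $B=\{x=c,\ y=0\}$.

\emph{The convex part.} Over $\Delta$ the field $Z_1$ is tangent to the fibers of $\pi$, because $\nu=0$ there. Outside $\Delta$ the function $h$ is constant. So
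\begin{equation}\label{eq:t1}
Z_1(x-h)=Z_1(x)=x-1<0\qquad\text{on }\{0<x\le x_0\}.
\end{equation}
Thus $\{h\le x\le x_0\}$ is a collar. By Proposition~\ref{prop:nbhd}, $V_1$ is a Weinstein cobordism from $\bd P$ to $M$.

Over $\Delta\setminus p$ we have $Z_\Sigma=(\rho-m)\bd_\rho$. Hence \eqref{eq:Z2} gives
\begin{equation}\label{eq:t2}
Z_2(x-h)=x+\frac{(m-\rho)\,h'(\rho)}{1-x}>0\qquad\text{on }M\setminus B,
\end{equation}
where the second term is absent outside $\Delta$.

\emph{The handle.} Choose a smooth function $\gamma$ with $\gamma'>0$ that equals $x+c/4$ near $0$, exceeds $x-c$ for $x<2c$, and equals $x-c$ for $x\ge2c$. In the coordinates \eqref{eq:coords}, let
\[
H=\{0\le x\le2c,\ \max(0,x-c)\le y\le\gamma(x)\}.
\]
On $H$ we have $y\le c$, so $\rho\le c/(1-2c)<2c$. Thus $H$ lies in $\{x\le h\}$ and meets $M$ exactly in $\bd_-H$. Along $\bd_+H$,
\begin{equation}\label{eq:t3}
Z_2(y-\gamma(x))=y-m-x\gamma'(x)<0 .
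\end{equation}
So $H$ is a convex-concave $2$-handle with attaching circle $B$.

\emph{The concave part.} Let $V_2$ be the closure of $\{x\le h\}\setminus H$. Over $\{\rho\le3c\}$ it is the set $\{y\ge\gamma(x)\}$. It is therefore a compact domain with smooth boundary that misses the fiber over $p$, and $\lambda_2$ is defined on all of it. By \eqref{eq:t2} and \eqref{eq:t3}, the field $Z_2$ points outward along $\bd V_2$.

Consider $\psi=x+\frac c2\,\phi_\Sigma\circ\pi$. Since $x$ is a positive definite quadratic form on each fiber, $\psi$ is Morse. Its critical points are those of $\phi_\Sigma$ on the zero section, with the same indices. By \eqref{eq:Z2},
\[
d\psi(Z_2)=x+\frac{c}{2(1-x)}\,d\phi_\Sigma(Z_\Sigma).
\]
Both $|dx|^2$ and $|x\bd_x|^2$ are bounded by a constant times $x$, so \eqref{eq:grad} holds on $V_2$.

The set $\{\psi\le c/2\}$ lies over $\Sigma\setminus\Delta$ and in $\{x<h\}$, hence in $\Int V_2$. It is a Weinstein domain whose interior contains all critical points of $\psi$, and the rest of $V_2$ is a collar. So $V_2$ is a Weinstein domain with one $0$-handle and $2g$ $1$-handles. Upside down, these are one concave $4$-handle and $2g$ concave $3$-handles.

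\emph{The open book.} Since $\beta$ has periods in $2\pi\Z$, there is a map $\varpi\colon M\setminus B\to\R/2\pi\Z$ with $d\varpi=-\beta=\lambda_1-\lambda_2$. It restricts to a diffeomorphism on each fiber circle, so it is a fibration with fiber $\Sigma\setminus p$. Near $B$ it equals $m\theta_2-\theta_1$ up to a constant. Hence each fiber closes up to a surface whose boundary covers $B$ exactly $m$ times.

Let $R$ be the Reeb field of $\lambda_1|_M$. Along $M$ we have $\iota_R\omega=f\,d(x-h)$ for some nowhere zero function $f$, and so
\[
\lambda_j(R)=\omega(Z_j,R)=-f\,Z_j(x-h),\qquad j=1,2.
\]
By \eqref{eq:t1} and \eqref{eq:t2}, these two functions have opposite signs. Since $\lambda_1(R)=1$, we get $d\varpi(R)>1$. So $d\lambda_1$ is a positive area form on the fibers of $\varpi$. The form $\lambda_1$ restricts to $(c-1)\,d\theta_1$ on $B$, and by Stokes' theorem it is positive for the boundary orientation. Thus $(B,\varpi)$ supports $\ker\lambda_1|_M$, and $P=V_1\cup H\cup V_2$ satisfies Definition~\ref{def:decomp}.
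\end{proof}

\subsection{Closed manifolds}\label{sub:closed}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $\lambda$ be the Liouville form of $W$, extended to a primitive of $\omega$ on a neighborhood of $W$, and put $P=X\setminus\Int W$. Each component of $W$ is built from handles of index at most $2$, so it has connected boundary. Hence $P$ is connected. By excision, $H^2(X,W)\cong H^2(P,\bd P)$.

(1) Use Lemma~\ref{lem:rational}(1) to add to $\lambda$ a small closed form, vanishing near the critical points of $W$, so that $(P,\omega,\lambda)$ becomes a rational cap. Inequality \eqref{eq:grad} persists with the same Morse function, so $W$ keeps its handles. Theorem~\ref{thm:cap} gives $P=V_1\cup H\cup V_2$. Then $W\cup V_1$ is a Weinstein domain whose handle decomposition begins with that of $W$, and $X=(W\cup V_1)\cup H\cup V_2$ is the required decomposition.

(2) Use Lemma~\ref{lem:rational}(2) instead, and argue in the same way.

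(3) Suppose $X=V_1\cup\bigcup H_i\cup V_2$ is a symplectic handle decomposition. Let $X^\circ$ be the complement of the centers $\{x=y=0\}$ of the $H_i$. By \eqref{eq:model}, the form $\lambda_1$ extends as a primitive of $\omega$ to a neighborhood $U_1$ of $V_1\cup\bigcup(H_i\cap\{x>0\})$. Likewise $\lambda_2$ extends to a neighborhood $U_2$ of $V_2\cup\bigcup(H_i\cap\{y>0\})$. These open sets cover $X^\circ$, and we can choose them so that $U_1\cap U_2$ deformation retracts onto $M\setminus B$.

In the Mayer--Vietoris sequence, $[\omega|_{X^\circ}]$ is, up to sign, the coboundary of $[\lambda_1-\lambda_2]$. By Definition~\ref{def:decomp}(3), the latter is a real multiple of the integral class $\frac1{2\pi}[d\varpi]$. So $[\omega|_{X^\circ}]$ is rational. Removing finitely many points from a $4$-manifold does not change $H^2$, so $[\omega]$ is rational.
\end{proof}

\section{Liouville domains and hypersurfaces of contact type}\label{sec:app}

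We finish by applying Theorem~\ref{thm:main2} to domains that need not be Weinstein. The only further input is the following result, which is used only for Corollary~\ref{cor:main}(2).

\begin{theorem}[Mark--Tosun {\cite[Theorem~1.7(a)]{MT}}]\label{thm:MT}
Let $(Y,\xi)$ be a connected separating hypersurface of contact type in a closed symplectic $4$-manifold $X$, with convex side $W$. If $X\setminus W$ contains a connected embedded symplectic surface $\Sigma$ of genus $g$ with $\Sigma\cdot\Sigma>\max(0,2g-2)$, then $c_{red}(\xi)=0$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) By Lemma~\ref{lem:rational}(1) with $A=W$, we may assume that $[\omega,\lambda]\in H^2(X,W;\R)$ is rational, where $\lambda$ is the Liouville form of $W$. This class maps to $[\omega]$ in $H^2(X;\R)$. Theorem~\ref{thm:main2}, applied to $P=X\setminus\Int W$, gives a symplectic hypersurface $\Sigma\subset X\setminus W$ that is Poincar\'e dual to a positive multiple of $[\omega]$. By Remark~\ref{rem:connected}, $\Sigma$ meets the component of $X\setminus W$ containing $p$. A Hamiltonian isotopy with compact support in that component moves $\Sigma$ through $p$.

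(2) Let $P$ be the concave side of $Y$, which is connected. In the first case $[\omega]$ is rational, so Lemma~\ref{lem:rational}(1) with $A=\bd P$ makes $P$ a rational cap. Theorem~\ref{thm:main2} gives a connected surface $\Sigma\subset\Int P$ with $\Sigma\cdot\Sigma>0$. The number $c_1(X)\cdot\Sigma$ is a positive multiple of the area of $\Sigma$, so it is positive.

In the second case, use Lemma~\ref{lem:rational}(2) to make the relative class rational without changing $\omega$ near the convex side. The inequality $c_1(X)\cdot[\omega]>0$ persists. As in (1), we get a connected surface $\Sigma\subset\Int P$ dual to a positive multiple of $[\omega]$. Again $\Sigma\cdot\Sigma>0$ and $c_1(X)\cdot\Sigma>0$.

In both cases the adjunction formula gives $\Sigma\cdot\Sigma-(2g-2)=c_1(X)\cdot\Sigma>0$, and Theorem~\ref{thm:MT} applies.
\end{proof}

\begin{remark}
Mark and Tosun observe that a divisor obtained by Donaldson's original construction is connected, and so cannot avoid a Liouville domain that separates $X$. This is consistent with Corollary~\ref{cor:main}(1). Our section $s$ does not satisfy Donaldson's bounds, and when $\dim X\ge4$ its zero set has one component in each component of $X\setminus W$.
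\end{remark}

\end{document}
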